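# A short proof of the q-Malgrange–Sibuya theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The analytic classes of linear $q$-difference systems in a given formal class correspond bijectively to the first cohomology set of the Stokes sheaf on $\mathbf C^*/q^{\mathbf Z}$. We prove this theorem of Sauloy and of Ramis, Sauloy and Zhang from one contraction estimate, a partition of unity, the Cauchy–Pompeiu formula and Riemann's removable singularity theorem. The proof gives a finite formula for the inverse bijection. It also covers rational slopes, without ramification.

## 1. Introduction

### 1.1. The theorem

Fix $q\in\mathbf C$ with $|q|>1$. Let $p:\mathbf C^*\to E=\mathbf C^*/q^{\mathbf Z}$ be the projection, and put $\sigma f(z)=f(qz)$. Let $K=\mathbf C(\{z\})$ be the field of meromorphic germs at $0$. Let $R\supset K$ be the ring of germs of functions holomorphic in a punctured neighbourhood of $0$.

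As in [S1], fix a direct sum $M_0$ of pure $q$-difference modules with integral slopes, given by the $n\times n$ matrix

$$
A_0=\operatorname{diag}(z^{-\mu_1}A_1,\dots,z^{-\mu_k}A_k),\qquad
\mu_1>\dots>\mu_k\ \text{ in }\mathbf Z,\quad A_i\in GL_{r_i}(\mathbf C). \tag{1}
$$

Let $\mathfrak g$ be the algebra of strictly upper triangular block matrices of this format, and let $\mathfrak G$ be the group $I+\mathfrak g$. Every product of $k$ elements of $\mathfrak g$ is zero. Gauge transformations act by $H[A]=(\sigma H)AH^{-1}$.

A *system* is an element of $A_0+\mathfrak g(K)$. The set of analytic isoformal classes is

$$
\mathcal F(M_0)=\{\text{systems}\}/\mathfrak G(K).
$$

This is the usual set of classes of pairs $(M,\ \operatorname{gr}M\simeq M_0)$, written in bases adapted to the slope filtration.

The *Stokes sheaf* $\Lambda=\Lambda_I(M_0)$ is the sheaf of groups on $E$ given by

$$
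\Lambda(V)=\{g:p^{-1}(V)\to\mathfrak G\ \text{ holomorphic}:\ g[A_0]=A_0\}.
$$

The definition in [S1] uses germs at $0$ and requires $g-I$ to be flat. We check in §2 that this is the same sheaf. The set $H^1(E,\Lambda)$ consists of the cocycles $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$ on open covers, modulo refinement and the relation $g_{\alpha\beta}\sim c_\alpha^{-1}g_{\alpha\beta}c_\beta$.

An *allowed divisor* is a family $D=(D_{ij})_{i<j}$ of effective divisors on $E$ such that:

- $\deg D_{ij}=\mu_i-\mu_j$, and $D_{ij}=D_{il}+D_{lj}$ for $i<l<j$;
- the sum of the points of $D_{ij}$ in the group $E$ differs from $p\big((-1)^{\mu_i-\mu_j}\lambda_i/\lambda_j\big)$, for all eigenvalues $\lambda_i$ of $A_i$ and $\lambda_j$ of $A_j$.

Let $V_D\subset E$ be the complement of the supports of the $D_{ij}$.

**Theorem 1** ([S1, Theorems 3.7 and 3.18]).

(a) *Let $D$ be allowed and let $A,B\in A_0+\mathfrak g(R)$. There is a unique germ $H$ of $\mathfrak G$-valued meromorphic function on a punctured neighbourhood of $0$ such that $H[A]=B$ and the poles of each block $H_{ij}$ are bounded by $p^*D_{ij}$. If $A$ and $B$ are holomorphic on $\mathbf C^*$, then $H$ is meromorphic on $\mathbf C^*$.*

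(b) *For a system $A$, let $F_D$ be the transformation from $A_0$ to $A$ given by (a). The sets $V_D$ cover $E$, and $(F_D^{-1}F_{D'})$ is a cocycle of $\Lambda$. Sending $A$ to the class of this cocycle induces a bijection*

$$
\mathcal F(M_0)\ \xrightarrow{\ \sim\ }\ H^1(E,\Lambda).
$$

Part (b) is the $q$-Malgrange–Sibuya theorem. Its difficult half is surjectivity.

### 1.2. Earlier proofs

Sauloy's proof [S1] was designed to be the elementary one. It obtains surjectivity in three stages.

1. Every class is represented on the cover $(V_D)$. This uses the $q$-Gevrey filtration of $\Lambda$, exact sequences of nonabelian cohomology, the acyclicity of vector bundles on open Riemann surfaces, and a nonabelian Leray theorem [S1, §4].
2. The cocycle is split over $\mathbf C^*$ by Röhrl's theorem on holomorphic principal bundles. This produces a matrix that may have an essential singularity at $0$.
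3. That singularity is removed by extending the Birkhoff–Guenther normal form to coefficients in $R$, using the $q$-Borel transform [S1, 2.8–2.10].

Ramis, Sauloy and Zhang [RSZ, Chapter 4] adapt the classical proof for differential equations. They use a $q$-asymptotic theory with a Borel–Ritt theorem, Whitney conditions, the Newlander–Nirenberg theorem and an existence theorem for asymptotic solutions.

Van der Put and Reversat [PR] classify pure modules and construct the moduli space for arbitrary slopes. They reach the cohomology of $E$ through lattices over $\mathbf C[z,z^{-1}]$, the triviality of vector bundles on $\mathbf C^*$, and a comparison of cokernels of difference operators over several rings; see also the survey [P, §§3–4]. More recently, Sauloy [S2] extended the bijection to rational slopes, deducing it from the integral case by ramification.

### 1.3. What is new

The new contribution is a direct proof of surjectivity (§5), which needs none of the three stages above. It starts from any cocycle on any cover and writes down a system with that cocycle. The system has polynomial growth by construction, so there is no essential singularity to remove. Two simple facts make this work:

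- $\mathfrak G$ is an affine subspace of the matrices, so a single average splits a nonabelian cocycle smoothly.
- $\mathfrak g$ is nilpotent, so a finite sum of Cauchy transforms makes the splitting holomorphic.

One estimate (Lemma 2) supplies the bound needed in this construction. The same estimate gives injectivity and flatness. Rational slopes require only replacing $q$ by a power of $q$ in that estimate (§7).

The proof of Theorem 1 quotes no result on $q$-difference equations, vector bundles or sheaf cohomology. It uses no formal solution, normal form or dévissage.

Several ideas are borrowed. Splitting a Stokes cocycle smoothly and then restoring holomorphy is Malgrange's strategy [M], also followed in [RSZ]. Our way of carrying it out imitates the classical solution of the additive Cousin problem [H, Chapter I]. The cocycle formalism of §3 and the gluing in §4 are standard. The proof of part (a) in §6 is Sauloy's theta function argument, condensed; it is needed only to identify the bijection with his.

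## 2. The estimate

For a matrix function $X$, put

$$
TX=A_0^{-1}(\sigma X)A_0,\qquad\text{so that}\qquad
(TX)_{ij}=z^{\mu_i-\mu_j}A_i^{-1}(\sigma X_{ij})A_j .
$$

The operator $T$ is linear and multiplicative, and $g[A_0]=A_0$ means $Tg=g$. Since $\mu_i-\mu_j\ge1$ for $i<j$, there is a constant $c$ such that every $\mathfrak g$-valued $X$ satisfies

$$
\|TX(z)\|\le c\,|z|\,\|X(qz)\|\qquad(0<|z|\le1). \tag{2}
$$

Call a set *stable* if it has the form $S=\bigcup_{m\ge0}q^{-m}Q$ with $Q\subset\mathbf C^*$ compact. For example, $\{0<|z|\le r\}$ is stable.

**Lemma 2.** *Let $S$ be stable, $X:S\to\mathfrak g$ continuous, $\kappa\in\mathbf C$ and $N\in\mathbf Z$. If $X-\kappa TX=O(|z|^N)$ as $z\to0$ in $S$, then $X=O(|z|^N)$ on $S$.*

*Proof.* Put $v(z)=|z|^{-N}\|X(z)\|$. By (2), there are $\varepsilon,C>0$ such that every $z\in S$ with $|z|<\varepsilon$ satisfies $qz\in S$ and

$$
v(z)\le c\,|\kappa|\,|q|^N|z|\,v(qz)+C\le\tfrac12v(qz)+C .
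$$

Enlarge $C$ so that $v\le2C$ on the compact set $S\cap\{|z|\ge\varepsilon\}$. Then $v\le 2C$ on all of $S$, by induction on the least $m\ge0$ with $|q^mz|\ge\varepsilon$. ∎

If $g\in\Lambda(V)$, then $X=g-I$ satisfies $X=TX$. So $g-I=O(|z|^N)$ for every $N$, on every stable subset of $p^{-1}(V)$. This is the flatness required in [S1].

Conversely, let $g$ be a holomorphic $\mathfrak G$-valued solution of $Tg=g$ on an open set that is preserved by $z\mapsto z/q$ and projects onto $V$. The relation $\sigma g=A_0gA_0^{-1}$ extends it uniquely to $p^{-1}(V)$. Hence $\Lambda$ is the Stokes sheaf of [S1].

## 3. The Stokes class of a system

A *frame* of a system $A$ over an open set $V\subset E$ is a holomorphic map

$$
F:p^{-1}(V)\cap\{|z|<r\}\to\mathfrak G\qquad(\text{for some }r>0)
$$

such that $F[A_0]=A$ near $0$. If $F,F'$ are two frames of $A$ over $V$, then $F^{-1}F'$ fixes $A_0$, so it defines an element of $\Lambda(V)$.

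Frames exist near every point of $E$. Take a punctured disc on which $A$ is holomorphic, a lift of the point in it, and a small disc $W$ around that lift. The sets $q^{-m}W$, $m\ge0$, are disjoint and cover $p^{-1}(p(W))$ near $0$. Put $F=I$ on $W$, and define $F$ successively on $q^{-1}W,q^{-2}W,\dots$ by

$$
F(z)=A(z)^{-1}F(qz)A_0(z).
$$

The values lie in $\mathfrak G$ because $A$ and $A_0$ have the same diagonal blocks.

Choose frames $F_\alpha$ of $A$ over the members of an open cover of $E$, and put

$$
s(A)=\big[(F_\alpha^{-1}F_\beta)\big]\in H^1(E,\Lambda).
$$

On a common refinement, any other choice has the form $F_\alpha c_\alpha$ with $c_\alpha$ a section of $\Lambda$. So $s(A)$ does not depend on the choice. If $H\in\mathfrak G(K)$, the $HF_\alpha$ are frames of $H[A]$ with the same cocycle. We obtain a map

$$
s:\mathcal F(M_0)\to H^1(E,\Lambda).
$$

## 4. The map $s$ is injective

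Suppose $s(A)=s(B)$. On a suitable finite cover there are frames $F_\alpha$ of $A$, frames $G_\alpha$ of $B$, and sections $c_\alpha$ of $\Lambda$ with

$$
F_\alpha^{-1}F_\beta=c_\alpha^{-1}G_\alpha^{-1}G_\beta c_\beta .
$$

The matrices $G_\alpha c_\alpha F_\alpha^{-1}$ therefore agree on overlaps. They glue to some $H\in\mathfrak G(R)$ with $H[A]=B$. We must show that $H$ is meromorphic at $0$.

Write $A=A_0(I+U)$ and $B=A_0(I+U')$, with $U,U'\in\mathfrak g(K)$. The equation $H[A]=B$ reads $(TH)(I+U)=(I+U')H$. In blocks, for $i<j$, this is

$$
H_{ij}-(TH)_{ij}=Y_{ij},\qquad
Y_{ij}:=\sum_{i\le l<j}(TH)_{il}U_{lj}-\sum_{i<l\le j}U'_{il}H_{lj}. \tag{3}
$$

The matrix $Y_{ij}$ involves only blocks of $H$ that are closer to the diagonal than $H_{ij}$, and the diagonal blocks are identities.

We argue by induction on $j-i$. By the induction hypothesis $Y_{ij}$ is meromorphic at $0$, so it is $O(|z|^N)$ for some $N\in\mathbf Z$. Apply Lemma 2, on a small punctured disc, to the matrix whose only nonzero block is $H_{ij}$. It gives $H_{ij}=O(|z|^N)$. By Riemann's removable singularity theorem, $H_{ij}$ is meromorphic at $0$. ∎

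## 5. The map $s$ is surjective

Let $\Delta^*=\{0<|z|<1\}$ and $\bar\partial=\partial/\partial\bar z$. For a bounded smooth function $f$ on $\Delta^*$, put

$$
\mathcal Cf(z)=\frac1\pi\int_{\Delta^*}\frac{f(\zeta)}{z-\zeta}\,d^2\zeta ,
$$

where $d^2\zeta$ is area measure. Then

$$
\mathcal Cf\ \text{ is bounded and smooth on }\Delta^*,\qquad \bar\partial\,\mathcal Cf=f. \tag{4}
$$

Indeed, $|\mathcal Cf|\le4\sup|f|$, since $\int_{|w|<2}|w|^{-1}d^2w=4\pi$. For $f$ of compact support, the rest of (4) is the Cauchy–Pompeiu formula [H, §1.2]. Given a point of $\Delta^*$, a general $f$ is the sum of a smooth function of compact support and one that vanishes near the point. The transform of the latter is holomorphic near the point, and (4) follows. We apply $\mathcal C$ to matrices entrywise.

Let $(g_{\alpha\beta})$ be a cocycle of $\Lambda$ on an open cover $(V_\alpha)$ of $E$. Since $E$ is compact, we may take the cover finite.

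**Step 1: average.** Take a smooth partition of unity $(\rho_\gamma)$ subordinate to the cover. On $p^{-1}(V_\alpha)$, put

$$
h_\alpha=\sum_\gamma(\rho_\gamma\circ p)\,g_{\gamma\alpha}, \tag{5}
$$

each term being extended by zero. Then:

- $h_\alpha$ is smooth with values in $\mathfrak G$, because $\sum\rho_\gamma=1$;
- $h_\alpha g_{\alpha\beta}=h_\beta$, by the cocycle relation;
- $Th_\alpha=h_\alpha$, because $\rho_\gamma\circ p$ is $\sigma$-invariant and $Tg_{\gamma\alpha}=g_{\gamma\alpha}$.

Since $g_{\alpha\beta}$ is holomorphic, the functions

$$
\omega=(\bar\partial h_\alpha)\,h_\alpha^{-1} \tag{6}
$$

agree on overlaps. They define a smooth map $\omega:\mathbf C^*\to\mathfrak g$. The chain rule gives $\bar\partial\, T=\bar q\,T\,\bar\partial$, so $\omega=\bar q\,T\omega$. By Lemma 2 with $N=0$, the function $\omega$ is bounded on $\Delta^*$.

**Step 2: correct.** On $\Delta^*$, define

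$$
\Phi_0=I,\qquad \Phi_{m+1}=-\mathcal C(\Phi_m\,\omega),\qquad \Phi=\Phi_0+\dots+\Phi_{k-1}. \tag{7}
$$

By (4), each $\Phi_m$ is bounded and smooth, and $\bar\partial\Phi_{m+1}=-\Phi_m\omega$. The block $(i,j)$ of $\Phi_m$ vanishes unless $j-i\ge m$. Hence $\Phi$ takes values in $\mathfrak G$, and $\Phi_{k-1}\omega=0$. Summing gives $\bar\partial\Phi=-\Phi\omega$.

Put $F_\alpha=\Phi h_\alpha$. Then

$$
\bar\partial F_\alpha=-\Phi\omega h_\alpha+\Phi\omega h_\alpha=0,\qquad F_\alpha^{-1}F_\beta=g_{\alpha\beta}.
$$

**Step 3: read off the system.** For $0<|z|<1/|q|$, put

$$
A(z)=\Phi(qz)\,A_0(z)\,\Phi(z)^{-1}. \tag{8}
$$

The matrix $A-A_0$ takes values in $\mathfrak g$. Since $h_\alpha[A_0]=A_0$, we have $A=F_\alpha[A_0]$ over each $V_\alpha$. So $A$ is holomorphic on the whole punctured disc.

Both $\Phi$ and $\Phi^{-1}=\sum_{m<k}(I-\Phi)^m$ are bounded. Hence $\|A\|=O(\|A_0\|)$, and $A$ is meromorphic at $0$ by Riemann's theorem.

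Thus $A$ is a system, the $F_\alpha$ are frames of $A$, and $s(A)=[(g_{\alpha\beta})]$. ∎

So $s$ is a bijection, and (5)–(8) are a formula for its inverse.

## 6. Summation, and the end of the proof of Theorem 1

**Proof of (a).** For $a\in\mathbf C^*$, the product

$$
\theta_a(z)=\prod_{m\ge1}\Big(1-q^{-m}\frac za\Big)\prod_{m\ge0}\Big(1-q^{-m}\frac az\Big)
$$

is holomorphic on $\mathbf C^*$. Its zeros are the points of $aq^{\mathbf Z}$, and they are simple. Shifting the indices gives $\sigma\theta_a=-(z/a)\theta_a$.

We solve (3), now with $U,U'\in\mathfrak g(R)$, by induction on $j-i$. Put $d=\mu_i-\mu_j$ and write $D_{ij}=[p(a_1)]+\dots+[p(a_d)]$. Set

$$
t=\theta_{a_1}\cdots\theta_{a_d},\qquad \tau=(-1)^da_1\cdots a_d,\qquad\text{so that}\quad \sigma t=\tau^{-1}z^dt .
$$

The pole condition on $H_{ij}$ says that $X=tH_{ij}$ has entries in $R$. The matrix $Z=tY_{ij}$ has entries in $R$ by induction, because $D_{il},D_{lj}\le D_{ij}$ for $i<l<j$ and $T$ preserves the pole conditions. Equation (3) becomes

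$$
X-L(\sigma X)=Z,\qquad\text{where }L(X)=\tau A_i^{-1}XA_j .
$$

On Laurent coefficients, this is $(1-q^mL)X_m=Z_m$ for all $m\in\mathbf Z$.

The eigenvalues of $L$ are the numbers $\tau\lambda_j/\lambda_i$. Since $D$ is allowed, none lies in $q^{\mathbf Z}$, so each $1-q^mL$ is invertible. The inverses tend to $0$ as $m\to+\infty$ and to the identity as $m\to-\infty$, so they are uniformly bounded. Hence the $X_m$ are uniquely determined, and $\sum X_mz^m$ converges on any punctured disc on which $Z$ is holomorphic. This proves existence and uniqueness.

If $A$ and $B$ are holomorphic on $\mathbf C^*$, the relation $\sigma H=BHA^{-1}$ continues $H$ meromorphically to $\mathbf C^*$. ∎

**Proof of (b).** Multiplication by a nonzero integer on $E$ has finite fibres. So the family $D_{ij}=(\mu_i-\mu_j)[x]$ is allowed for all but finitely many $x\in E$, and the sets $V_D$ cover $E$.

Each $F_D$ is a frame of $A$ over $V_D$. By §3, $(F_D^{-1}F_{D'})$ is a cocycle of $\Lambda$ whose class is $s(A)$. By §§4 and 5, $s$ is bijective. ∎

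In particular, every class in $H^1(E,\Lambda)$ is represented on any cover of $E$ by sets $V_D$. The first stage of the original proof [S1, Proposition 4.4] is therefore a consequence of the theorem.

## 7. Rational slopes

For $e\ge1$, write $A^{(e)}=(\sigma^{e-1}A)\cdots(\sigma A)A$.

**Theorem 3.** *Let $A_0\in GL_n(\mathbf C[z,z^{-1}])$ be block diagonal, and suppose that some $A_0^{(e)}$ has the form (1), with the same block sizes. Define $\mathcal F(M_0)$, $\Lambda$ and $s$ as before. Then $g-I$ is flat for every section $g$ of $\Lambda$, and $s$ is a bijection with inverse given by (5)–(8).*

*Proof.* In §§2–5, the form (1) served only to prove that $g-I$ is flat, that $\omega$ is bounded, and that $H$ is meromorphic.

The operator $T^e$ is the operator $T$ attached to the pair $(q^e,A_0^{(e)})$. A stable set for $q$ is stable for $q^e$: replace $Q$ by $Q\cup q^{-1}Q\cup\dots\cup q^{1-e}Q$. We have

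$$
g-I=T^e(g-I),\qquad \omega=\bar q^{\,e}\,T^e\omega .
$$

So Lemma 2 for this pair gives the first two facts.

For the third, $H[A]=B$ implies $(\sigma^eH)A^{(e)}=B^{(e)}H$, and both $A^{(e)}$ and $B^{(e)}$ lie in $A_0^{(e)}+\mathfrak g(K)$. The induction of §4, applied to the pair $(q^e,A_0^{(e)})$, shows that $H$ is meromorphic. ∎

Every direct sum of pure modules has such a matrix. This follows from the classification of van der Put and Reversat [PR, Proposition 1.3 and Corollary 1.6]. It states that a pure module over $K$ is a direct sum of modules $P\otimes J$. Here $P$ is defined by a scalar equation $\sigma^bf=cz^af$, with $c\in\mathbf C^*$ and $-a/b$ the slope in lowest terms, and $J$ has a constant unipotent matrix. (Their convention $|q|<1$ is converted to ours by inverting $\sigma$.)

The companion matrix of $P$ lies in $GL_b(\mathbf C[z,z^{-1}])$, and its $b$-th iterate is $cz^a\operatorname{diag}(1,q^a,\dots,q^{(b-1)a})$. So a common denominator of the slopes serves as $e$. Theorem 3 thus recovers the bijection for arbitrary slopes proved in [S2].

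## References

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[M] B. Malgrange, Remarques sur les équations différentielles à points singuliers irréguliers, in *Équations différentielles et systèmes de Pfaff dans le champ complexe*, Lecture Notes in Math. 712, Springer, 1979, 77–86.

[P] M. van der Put, Analytic $q$-difference equations, arXiv:math/0612592.

[PR] M. van der Put and M. Reversat, Galois theory of $q$-difference equations, *Ann. Fac. Sci. Toulouse Math.* (6) 16 (2007), 665–718; arXiv:math/0507098.

[RSZ] J.-P. Ramis, J. Sauloy and C. Zhang, *Local analytic classification of $q$-difference equations*, Astérisque 355 (2013); arXiv:0903.0853.

[S1] J. Sauloy, Algebraic construction of the Stokes sheaf for irregular linear $q$-difference equations, *Astérisque* 296 (2004), 227–251; arXiv:math/0409393.

[S2] J. Sauloy, Classification analytique locale des équations aux $q$-différences de pentes arbitraires, *Ann. Fac. Sci. Toulouse Math.* (6) 33 (2024), 647–679; see also arXiv:2006.03237.

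Numbered statements of [PR] and [S1] refer to the arXiv versions.
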